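\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\numberwithin{equation}{section}
\parskip=\medskipamount

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bH}{{\mathbb H}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\bs}{\backslash}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
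\newcommand{\Or}{\operatorname{O}}

\begin{document}

\title[Torsion of non-arithmetic hyperbolic manifolds]
{On the growth of torsion for non-arithmetic hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Reidemeister torsion, Ruelle zeta function, torsion in cohomology,
non-arithmetic lattices}
\subjclass[2020]{Primary: 58J52, Secondary: 11F75, 22E40}

\begin{abstract}
On a compact arithmetic hyperbolic manifold of odd dimension, special values of
twisted Ruelle zeta functions are given by orders of cohomology groups, and these
groups grow exponentially at a rate determined by the volume. We extend the growth
formula to non-arithmetic manifolds built from arithmetic pieces, namely to all
hybrids with integral traces and to all doubles. The formula is uniform in the
weight and in the finite covering. For infinitely many non-arithmetic
commensurability classes in each odd dimension it has exactly the same constant as
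in the arithmetic case. The coefficient systems are obtained by regluing the usual
ones with a unipotent matrix. Without regluing, a hybrid with integral traces
satisfies the volume formula if and only if it is arithmetic.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $d=2n+1\ge 3$, let $G=\SO_0(d,1)$, and let $X=\Gamma\bs\bH^d$,
$\Gamma\subset G$, be a closed hyperbolic manifold. To a finite dimensional
representation $\chi$ of $\Gamma$ one attaches the Ruelle zeta function
$R(s,\chi)$. It is the meromorphic continuation of the product of the factors
$\det(\Id-\chi(\gamma)e^{-s\ell(\gamma)})$ over the primitive conjugacy classes,
where $\ell(\gamma)$ is the length of the corresponding closed geodesic. For
acyclic orthogonal $\chi$, Fried \cite{Fr} identified $R(0,\chi)$ with the square
of the Reidemeister torsion $\tau(X,\chi)$. Wotzke \cite{Wo} treated restrictions
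of representations of $G$. M\"uller \cite{Mu3} removed all restrictions on $\chi$.
He showed that the leading Laurent coefficient at $s=0$ is the Cappell--Miller
torsion \cite{CM}, multiplied by a factor which comes from the generalized kernel
of the flat Laplacians. If $\chi$ is acyclic and unimodular, the modulus of the
Cappell--Miller torsion is $\tau(X,\chi)^2$.

These results have an arithmetic meaning when $\chi$ preserves a lattice. For an
acyclic unimodular flat bundle $\cG$ put
\begin{equation}\label{theta}
\Theta(X,\cG):=(-1)^n\log\tau(X,\cG).
\end{equation}
If $M$ is a local system of free $\Z$-modules of finite rank with finite
cohomology, then by \cite{Ch}, \cite[\S2]{BV},
\begin{equation}\label{orders}
\Theta(X,M):=\Theta(X,M\otimes\C)=\sum_{k=0}^d(-1)^{n+1+k}\log|H^k(X,M)|.
\end{equation}
So a lower bound for $\Theta$ produces torsion in the degrees
$k\equiv n+1\bmod 2$.

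For arithmetic $\Gamma$ the size of \eqref{orders} is well understood. Bergeron and
Venkatesh \cite{BV} constructed local systems which are \emph{strongly acyclic},
meaning that their Laplacians have a spectral gap which is uniform over the
coverings. They showed that $\Theta$ then grows linearly with the volume in towers.
The dependence on the weight was determined by M\"uller \cite{Mu2} and
Marshall--M\"uller \cite{MaM} for $d=3$, and in general by M\"uller--Pfaff
\cite{MP1}, \cite{MP2} and Bismut--Ma--Zhang \cite{BMZ}. For non-compact arithmetic
quotients see \cite{MR}, \cite{Be}. The basic case is the following. Let $V_m^\pm$
be the representation of $G$ with highest weight $(m,\dots,m,\pm m)$. For $d=3$
these are the $2m$-th symmetric power of the standard representation of
$\SL(2,\C)$ and its complex conjugate. If $M_m\otimes\C$ is a sum of unitary twists
of $V_m^\pm$, then
\begin{equation}\label{volume}
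\frac{\Theta(X,M_m)}{\rk M_m}=\frac{\pi}{\vol(S^d)}\,\vol(X)\,m+O(1),
\qquad m\to\infty .
\end{equation}

The analytic part of \eqref{volume} is valid on every closed hyperbolic manifold.
Arithmeticity is needed to find the lattices. For non-arithmetic $\Gamma$ either
the traces are not integral, or the holonomy has Galois conjugates which are
neither compact nor geometric. In the second case lattices exist, but the
conjugates spoil the spectral gap; this obstruction is pointed out in
\cite[\S8]{BV}. One can force exponential growth in other ways. On a fibered
$3$-manifold, for instance, one may pull back a matrix of large trace from the
circle, but the rate is then governed by the matrix and the fibre. We know of no
published result which gives \eqref{volume} on a non-arithmetic manifold.

In this paper we prove such a result in all odd dimensions. We use representations
of $\Gamma$ which are neither unitary nor restrictions from $G$, so they belong to
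the wider class considered in \cite{Mu3}.

We first describe the manifolds. Let $Y\subset X$ be a closed, embedded, two-sided,
totally geodesic hypersurface, not necessarily connected. Its lifts to $\bH^d$ are
the \emph{walls}, and the components of their complement are the \emph{chambers}.
Let $r_\Sigma$ be the reflection in a wall $\Sigma$. We call a homomorphism
$\rho\colon\Gamma\to\Or(d,1)$ a \emph{folding} along $Y$ if there are elements
$\varphi_C\in\Or(d,1)$, one for each chamber $C$, such that
\begin{equation}\label{folding}
\varphi_{\gamma C}\,\gamma=\rho(\gamma)\,\varphi_C,\qquad
\varphi_C^{-1}\varphi_{C'}\in\{\pm1,\pm r_\Sigma\}
\end{equation}
for all $\gamma\in\Gamma$ and all chambers $C,C'$ adjacent along a wall $\Sigma$.
If $\pm r_\Sigma$ occurs, we say that $\rho$ is \emph{folded at} $\Sigma$.

The pair $(X,Y)$ is \emph{arithmetic up to folding} if there are totally real
number fields $F\subset K$, an embedding $v_0\colon F\to\R$, a quadratic space
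$(W,q)$ over $K$ of dimension $d+1$, and a homomorphism
$\rho\colon\Gamma\to\SO(q)$ which preserves an $\cO_K$-lattice $\Lambda\subset W$,
such that for every embedding $v\colon K\to\R$ the following holds.
\begin{enumerate}
\item[(A1)] If $v|_F\ne v_0$, the form $q^v$ is definite.
\item[(A2)] If $v|_F=v_0$, the form $q^v$ has signature $(d,1)$ and $\rho^v$ is a
folding along $Y$.
\end{enumerate}
In section \ref{sec-hybrid} we verify this for two classes of manifolds. The first
consists of all manifolds with integral traces which are glued from arithmetic
pieces in the manner of Gromov and Piatetski-Shapiro \cite{GPS}. The second
consists of all doubles of arithmetic pieces. It contains the manifolds with short
geodesics of Agol \cite{Ag} and Belolipetsky--Thomson \cite{BT}.

Every wall determines a reflection $s_\Sigma\in\Or(q)$. Let $D$ be the least
positive integer such that $D\cdot\bigwedge^{n+1}s_\Sigma$ preserves
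$\bigwedge^{n+1}\Lambda$ for all $\Sigma$. Thus $D=1$ if these reflections preserve
$\Lambda$. In section \ref{sec-lattice} we construct local systems $M_m$ of free
$\Z$-modules on $X$. On each component of $X\setminus Y$, the bundle
$M_m\otimes\C$ is a sum of unitary twists of $V_m^\pm$, as in \eqref{volume}. Over
$Y$ the bundles defined by $V_m^+$ and $V_m^-$ become isomorphic, and we mix them
by the matrix
\begin{equation}\label{matrix}
\begin{pmatrix}1+b&b\\-b&1-b\end{pmatrix}.
\end{equation}
If $D=1$, then $b=2$ for all $m$. Denote the Euler characteristic by $e(\cdot)$.
Our main result is the following.

\begin{theo}\label{theo-main}
Let $(X,Y)$ be arithmetic up to folding. There are $m_0$ and $C$ with the following
property. Let $m\ge m_0$, let $X'\to X$ be any finite covering, and let $Y'$ be the
preimage of $Y$. Then $H^*(X',M_m)$ is finite and
\begin{equation}\label{main}
\left|\frac{\Theta(X',M_m)}{\rk M_m}
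-m\left(\frac{\pi\vol(X')}{\vol(S^d)}+\frac{[F:\Q]}{2}\,|e(Y')|\log D\right)\right|
\le C\vol(X').
\end{equation}
\end{theo}

The second term in the bracket is non-negative, so the volume always gives a lower
bound for the growth. When $D=1$ it gives the exact rate.

\begin{cor}\label{cor-examples}
For every odd $d\ge3$ there are infinitely many commensurability classes of closed
non-arithmetic hyperbolic $d$-manifolds $X$ for which the local systems $M_m$
satisfy \eqref{volume}, on $X$ and on all its finite coverings.
\end{cor}

Next we fix the weight. Finite coverings $X_i\to X$ \emph{converge to} $\bH^d$, in
the sense of Benjamini and Schramm, if for each $R$ the points of injectivity
radius less than $R$ have volume $o(\vol(X_i))$. The theorem of Bergeron and
Venkatesh carries over in full.

\begin{theo}\label{theo-level}
Let $(X,Y)$ be arithmetic up to folding and let $m$ be sufficiently large. Then
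$M_m$ is strongly acyclic. There is $c_m>0$ such that
$\Theta(X_i,M_m)/\vol(X_i)\to c_m$ for all coverings $X_i\to X$ which converge to
$\bH^d$. If $d=3$, then also
\[
\lim_{i\to\infty}\frac{\log|H_1(X_i,M_m)|}{\vol(X_i)}=c_m .
\]
\end{theo}

The asymptotic size of $c_m$ can be read off from \eqref{main}. Finally we show
that the matrix \eqref{matrix} cannot be omitted. Let $M_m^0$ be the local system
obtained with $b=0$. For a hybrid with integral traces this is the natural choice,
since it is built from the holonomy and its Galois conjugates alone.

\begin{theo}\label{theo-arith}
Let $X$ be glued from arithmetic pieces and have integral traces. Then
$H^*(X,M_m^0)$ is finite for all $m\ge1$. If $\Gamma$ is arithmetic, the local
systems $M_m^0$ satisfy \eqref{volume}. If $\Gamma$ is not arithmetic, then
\[
\limsup_{m\to\infty}\frac{\Theta(X,M^0_m)}{m\rk M^0_m}
<\frac{\pi}{\vol(S^d)}\vol(X).
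\]
\end{theo}

Theorem \ref{theo-main} determines the asymptotics of the torsion factor in
M\"uller's formula for the Ruelle zeta function of $M_m\otimes\C$. We do not
estimate the other factor. There are further limitations. We do not reach arbitrary
hyperbolic manifolds or trivial coefficients. For $d>3$ we do not isolate the
degree which carries the torsion. In the non-arithmetic case of Theorem
\ref{theo-arith} we obtain no lower bound.

The proof rests on one observation. The cohomology of $Y$ splits into two halves.
The classes in one half extend to closed forms which decay like $e^{-m|x|}$ on one
side of $Y$, where $x$ is the normal coordinate, and those in the other half decay
on the other side. Hence the Mayer--Vietoris map is triangular up to an
exponentially small error. A fold exchanges the two halves and makes this map
nearly singular. A gluing matrix without zero entries is insensitive to the
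exchange, so it repairs all Galois conjugates at once.

Several ingredients are borrowed. Regluing by an element of a centralizer is the
bending construction of Johnson and Millson \cite{JM}. A similar splitting of the
boundary cohomology is used for cusps by M\"uller and Rochon \cite{MR}. The tensor
product over the real places follows \cite[\S8]{BV}. The field $K$ attached to a
hybrid was found by Emery and Mila \cite{EM}, \cite{Mil}.

\section{Regluing a flat bundle along a hypersurface}\label{sec-reglue}

Fix a unit normal field $\nu$ on $Y$. Let $N$ be the compact manifold obtained by
cutting $X$ along $Y$. Its boundary consists of two copies $Y^+$ and $Y^-$ of $Y$,
where $Y^+$ bounds the side into which $\nu$ points. Let $\cG$ be a local system on
$X$ and $g$ an automorphism of $\cG|_Y$. We denote by $\cG^g$ the local system on
$X$ whose sections are the sections $u$ of $\cG$ over $N$ with
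\[
u|_{Y^+}=g\cdot u|_{Y^-}.
\]
Put
\[
\Phi_g\colon H^*(N,\cG)\to H^*(Y,\cG),\qquad \Phi_g(c)=c|_{Y^+}-g\cdot c|_{Y^-}.
\]

\begin{lem}\label{lem-mv}
Let $\cG$ be an acyclic unimodular flat complex vector bundle with $H^k(Y,\cG)=0$
for $k\ne n$, and let $|\det g|=1$. Then $\Phi_1$ is an isomorphism. The bundle
$\cG^g$ is acyclic if and only if the endomorphism $\Psi_g:=\Phi_g\Phi_1^{-1}$ of
$H^n(Y,\cG)$ is invertible. In this case
\[
\Theta(X,\cG^g)=\Theta(X,\cG)+\log|\det\Psi_g|.
\]
\end{lem}
\begin{proof}
Triangulate $X$ so that $Y$ is a subcomplex. The map
$u\mapsto u|_{Y^+}-g\,u|_{Y^-}$ gives an exact sequence of cochain complexes
\[
0\to C^*(X,\cG^g)\to C^*(N,\cG)\to C^*(Y,\cG)\to0 .
\]
The statements about acyclicity follow from the long exact sequence. Choose a flat
volume density on $\cG$. Since $|\det g|=1$, it induces one on $\cG^g$, and the
short exact sequence is compatible with the resulting volumes. Its second and third
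complexes do not depend on $g$. By Milnor's formula \cite[Theorem 3.2]{Mi}, the
product of $\tau(X,\cG^g)$ and the torsion of the long exact sequence is therefore
independent of $g$. The long exact sequence reduces to the single isomorphism
$\Phi_g$ in degree $n$. This gives the formula. The sign is that of \eqref{orders},
since the cokernel of $\Phi_g$ lies in degree $n+1$.
\end{proof}

\section{Laplace operators and analytic torsion}\label{sec-laplace}

Under $\SO(d+1,\C)$, the space $\bigwedge^{n+1}\C^{d+1}$ is the sum of two
irreducible subspaces with highest weights $(1,\dots,1,\pm1)$. We realize $V_m^\pm$
as the highest components of their $m$-th tensor powers. Then
\[
V_m:=V_m^+\oplus V_m^-\subset\Bigl(\textstyle\bigwedge^{n+1}\C^{d+1}\Bigr)^{\otimes m}
\]
is a representation of $\Or(d,1)$, and elements of determinant $-1$ interchange the
two summands. Let $\cV_m=\cV_m^+\oplus\cV_m^-$ be the associated flat bundle on
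$X$. We give it the admissible metric \cite{MM} induced by the standard Hermitian
form of $\C^{d+1}$.

In this section and the next, $X'\to X$ is a finite covering, $Y'$ is the preimage
of $Y$, $E$ is a unitary flat bundle on $X'$, and
\[
\cG=\cV_m\otimes E.
\]
Unless stated otherwise, the constants $C$, $c$, $m_0$ depend only on $X$ and $Y$.

The flat connection of $\cG$ is $\nabla+\omega$. Here $\nabla$ is a unitary
connection and $\omega$ is a parallel $1$-form with values in the self-adjoint
endomorphisms. For a unit vector $e$, the endomorphism $\omega(e)$ is the action of
the infinitesimal translation in direction $e$. Its eigenvalues are integers in
$[-m,m]$. Along $Y'$ put $J:=\omega(\nu)$. Since $Y'$ is totally geodesic, $J$ is
parallel. The reflections $r_\Sigma$ define a flat unitary involution $r$ of
$\cG|_{Y'}$. It anticommutes with $J$ and interchanges $\cV_m^+\otimes E$ and
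$\cV_m^-\otimes E$.

\begin{lem}\label{lem-bochner}
Let $\Delta$ denote the Laplacian on $\cG$-valued forms.
\begin{enumerate}
\item On $X'$ we have $\Delta\ge m^2$. Moreover $\Delta=\nabla^*\nabla+Q$, where
$Q$ is a parallel endomorphism with $Q\ge m^2/2$ for $m\ge m_0$.
\item On $Y'$ the non-zero spectrum of $\Delta$ lies in $[m,\infty)$, and all
harmonic forms have degree $n$. The space $\cH$ of harmonic forms is an orthogonal
sum $\cH_+\oplus\cH_-$, where $J=\pm m$ on $\cH_\pm$.
\end{enumerate}
\end{lem}
\begin{proof}
Work on $X'$ or on $Y'$, with a local orthonormal frame $e_1,\dots,e_p$. Let
$\epsilon_i$ and $\iota_i$ be exterior and interior multiplication, and put
$A_i=\omega(e_i)$. The flat differential is $d^\nabla+T$, where
$d^\nabla=\sum\epsilon_i\nabla_i$ and $T=\sum\epsilon_iA_i$. Since $\omega$ is
parallel, the mixed terms in $\Delta$ cancel. This gives the formula of Matsushima
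and Murakami \cite{MM},
\[
\Delta=\square_\nabla+\square_T,\qquad
\square_\nabla=d^\nabla d^{\nabla*}+d^{\nabla*}d^\nabla\ge0,\quad
\square_T=TT^*+T^*T .
\]
The commutator $[A_i,A_j]$ is the action on $V_m$ of the infinitesimal rotation
$X_{ij}\in\mathfrak{so}(p)$, which acts on forms by
$\epsilon_i\iota_j-\epsilon_j\iota_i$. Hence
\[
\square_T=\sum_iA_i^2+\sum_{i<j}X_{ij}\otimes X_{ij}.
\]
The Casimir element $-\sum X_{ij}^2$ acts on the representation of highest weight
$\mu$ by $\langle\mu,\mu+2\delta\rangle$, where $\delta$ is half the sum of the
positive roots. On the tensor product of the representations with highest weights
$\mu$ and $\mu'$, it is largest on the component of weight $\mu+\mu'$. Therefore
$\sum X_{ij}\otimes X_{ij}\ge-\langle\mu,\mu'\rangle$ on this tensor product. All
coordinates of the weights of $V_m$ lie in $[-m,m]$. So on $k$-forms
\[
\sum_{i<j}X_{ij}\otimes X_{ij}\ge-m\min(k,p-k).
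\]

By the branching rule, $V_m^\pm$ restricts to the irreducible representation of
$\SO(d)$ with highest weight $(m,\dots,m)$. On $X'$ the sum $\sum A_i^2$ is the
difference of the two Casimir eigenvalues, that is,
\[
\sum_iA_i^2=(n+1)m(m+n)-nm(m+n)=m(m+n).
\]
Since $\min(k,d-k)\le n$, we get $\square_T\ge m^2$. The operator
$\square_\nabla-\nabla^*\nabla$ is a parallel curvature term of norm $O(m)$. This
proves (1).

On $Y'$ we have $\sum A_i^2=m(m+n)-J^2$. Hence
\[
\square_T\ge m^2-J^2+m\,|n-k|
\]
on $k$-forms. Thus $\Delta\ge m$ for $k\ne n$. The non-zero eigenvalues in degree
$n$ also occur in the adjacent degrees, so they satisfy the same bound. Harmonic
$n$-forms are annihilated by $m^2-J^2$. Finally $J$ is parallel and commutes with
the $X_{ij}$, so it commutes with $\Delta$. This proves (2).
\end{proof}

We identify $H^n(Y',\cG)$ with $\cH$. By the lemma, and since $r$ interchanges
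$\cH_+$ and $\cH_-$,
\begin{equation}\label{dim}
\dim\cH_\pm=\tfrac12\,|e(Y')|\rk\cG\le C\vol(X')\rk\cG .
\end{equation}
The equality also holds for each component of $Y'$ separately.

The next proposition is the theorem of M\"uller and Pfaff \cite{MP1}. We recall the
argument, because we need uniformity in $X'$ and $E$.

\begin{prop}\label{prop-geom}
For $m\ge m_0$ the bundle $\cG$ is acyclic and
\[
\left|\frac{\Theta(X',\cG)}{\rk\cG}-\frac{\pi\,m}{\vol(S^d)}\vol(X')\right|
\le C\vol(X').
\]
\end{prop}
\begin{proof}
Acyclicity follows from Lemma \ref{lem-bochner}. By \cite{Mu1}, $\tau(X',\cG)$
equals the Ray--Singer torsion. Write the heat trace on $k$-forms as a sum over
$\pi_1(X')$, and let $H_k(t)$ be the contribution of the non-trivial elements. Let
$p_t$ be the scalar heat kernel of $\bH^d$. By Lemma \ref{lem-bochner}(1) and
semigroup domination \cite[\S3]{MP1}, the heat kernel of $\Delta$ on $\bH^d$ has
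norm at most $e^{-m^2t/2}p_t$. Since $X$ is compact, we have
$\sum_{\gamma\in\Gamma\setminus\{1\}}p_t(x,\gamma x)\le Ce^{-c/t}$ for all $x$ and
all $t>0$. As $\pi_1(X')\subset\Gamma$ and $E$ is unitary, it follows that
\[
|H_k(t)|\le C\vol(X')\rk\cG\cdot e^{-m^2t/2}e^{-c/t}.
\]
These terms contribute $\frac12\sum_k(-1)^kk\int_0^\infty H_k(t)\,dt/t$ to
$\log\tau$, which is $O(\vol(X')\rk\cG)$.

The contribution of the identity is the $L^2$-torsion. It is computed from the
Plancherel formula in \cite[\S5]{BV} and \cite[\S5]{MP1}; for the normalization see
also \cite{Ol}. With $\lambda_k=m+n-k$ it equals
\[
(-1)^n\frac{\pi\vol(X')}{\vol(S^d)}\,\rk\cG\,\sum_{k=0}^n\int_0^{\lambda_k}\Pi_k(x)\,dx,
\qquad
\Pi_k(x)=\prod_{\substack{0\le j\le n\\ j\ne k}}
\frac{x^2-\lambda_j^2}{\lambda_k^2-\lambda_j^2}.
\]
By Lagrange interpolation $\sum_k\Pi_k=1$. On $[m,m+n]$ each $\Pi_k$ is bounded
independently of $m$. So the sum of the integrals is $m+O(1)$.
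\end{proof}

\section{The effect of regluing on the torsion}\label{sec-effect}

We apply Lemma \ref{lem-mv} to $X'$, $Y'$ and $\cG$, and write $N'$ for the cut
manifold. Fix $w>0$ such that the normal exponential map embeds $(-w,w)\times Y$ in
$X$. It then embeds $(-w,w)\times Y'$ in $X'$. Let $x$ be the normal coordinate.
For a $\cG$-valued form $\alpha$ on $Y'$, let $\widetilde\alpha$ be its pull-back to
the collar, defined by flat transport along the normal geodesics. Flat transport
differs from parallel transport for $\nabla$ by the factor $e^{-xJ}$, and the
metric is $dx^2+\cosh^2(x)\,g_{Y'}$. Hence for $\alpha\in\cH_\pm$ the form
$\widetilde\alpha$ is closed and satisfies
\begin{equation}\label{decay}
\|\widetilde\alpha\|_{L^2(\{x\}\times Y')}=e^{\mp mx}\|\alpha\|.
\end{equation}
Let $P_\pm$ be the orthogonal projection of $\cH$ onto $\cH_\pm$.

\begin{lem}\label{lem-key}
For $m\ge m_0$ there is an endomorphism $S$ of $\cH$ with $\|S\|\le Ce^{-mw/2}$
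such that for every flat automorphism $g$ of $\cG|_{Y'}$,
\begin{equation}\label{psi}
\Psi_g=P_++gP_--(1-g)S.
\end{equation}
\end{lem}
\begin{proof}
Choose $\psi\in C_c^\infty(-w,w)$ with $\psi=1$ on $[-w/2,w/2]$. For
$\alpha\in\cH$ put $\alpha_\pm=P_\pm\alpha$ and define a form $u_\alpha$ on $N'$ by
\[
u_\alpha=\psi(x)\,\widetilde{\alpha_+}\quad(x\ge0),\qquad
u_\alpha=-\psi(x)\,\widetilde{\alpha_-}\quad(x\le0),
\]
and by zero outside the collar. The form $du_\alpha$ vanishes for $|x|<w/2$, so it
is a smooth closed form on $X'$. By \eqref{decay},
$\|du_\alpha\|\le Ce^{-mw/2}\|\alpha\|$. Put
$\xi_\alpha=d^*\Delta^{-1}du_\alpha$, computed on $X'$. By Lemma
\ref{lem-bochner}(1),
\[
d\xi_\alpha=du_\alpha,\qquad \|\xi_\alpha\|\le Cm^{-1}e^{-mw/2}\|\alpha\|.
\]
The form $\xi_\alpha$ is closed for $|x|<w/2$. Let $S\alpha\in\cH$ be the class of
its restriction to $Y'$. This class is also represented by the restriction to any
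slice $\{x\}\times Y'$ with $0\le x\le1/m$, moved to $Y'$ by flat transport. That
transport has bounded norm, because $\|J\|\le m$. A harmonic form minimizes the
norm in its class, so averaging over these slices gives
$\|S\alpha\|^2\le Cm\|\xi_\alpha\|^2$. This proves the bound for $S$.

The form $u_\alpha-\xi_\alpha$ is closed on $N'$. Its class $c_\alpha$ restricts to
$\alpha_+-S\alpha$ on the positive copy of $Y'$, and to $-\alpha_--S\alpha$ on the
negative copy. Hence $\Phi_1(c_\alpha)=\alpha$ and
$\Phi_g(c_\alpha)=\alpha_++g\alpha_--(1-g)S\alpha$.
\end{proof}

Using $r$, we identify $\cV_m|_{Y'}=\cV_m^+\oplus r\cV_m^+$ isometrically with
$\cV_m^+\otimes\C^2$. A locally constant function $h\colon Y'\to\GL(2,\C)$ then
defines a flat automorphism of $\cV_m|_{Y'}$. For example, $r$ corresponds to the
transposition matrix. We consider automorphisms $g=h\otimes\beta$, where $\beta$ is
a unipotent flat automorphism of $E|_{Y'}$, and where for some $B\ge2$ and
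$\kappa\ge1$
\begin{equation}\label{hyp}
|\det h|=1,\qquad B/2\le|h_{ij}|\le2B\quad(i,j=1,2),\qquad
\|\beta^{\pm1}\|\le\kappa .
\end{equation}

\begin{prop}\label{prop-generic}
Assume \eqref{hyp}. There are $m_0$ and $C$, depending only on $X$, $Y$ and
$\kappa$, such that for $m\ge m_0$ the bundle $\cG^g$ is acyclic,
$\|\Psi_g^{-1}\|\le C$, and
\[
\left|\Theta(X',\cG^g)-\Theta(X',\cG)-\tfrac12|e(Y')|\rk\cG\cdot\log B\right|
\le C\vol(X')\rk\cG .
\]
\end{prop}
\begin{proof}
Let $\cH'_\pm\subset\cH_\pm$ be the subspace of forms with values in
$\cV_m^+\otimes E$. Then
\[
\cH=(\cH'_+\otimes\C^2)\oplus(\cH'_-\otimes\C^2).
\]
Since $r$ anticommutes with $J$, the projection $P_+$ is the projection to the first
coordinate on the first summand, and to the second coordinate on the second
summand. The automorphism $\beta$ is parallel and acts only on $E$. So it commutes
with $\Delta$ and $J$, and it acts unipotently on $\cH'_\pm$ with
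$\|\beta^{\pm1}\|\le\kappa$.

Put $\Psi^0=P_++gP_-$. This operator preserves both summands, and it respects the
decomposition of $Y'$ into components. Over one component we have, on
$\cH_+'\otimes\C^2$,
\[
\Psi^0=\begin{pmatrix}1&h_{12}\beta\\0&h_{22}\beta\end{pmatrix},\qquad
(\Psi^0)^{-1}=\begin{pmatrix}1&-h_{12}/h_{22}\\0&\beta^{-1}/h_{22}\end{pmatrix},\qquad
(\Psi^0)^{-1}g=\begin{pmatrix}(\det h/h_{22})\beta&0\\h_{21}/h_{22}&1\end{pmatrix}.
\]
On $\cH'_-\otimes\C^2$ the same formulas hold with the indices $1$ and $2$
interchanged. By \eqref{hyp}, the norms of $(\Psi^0)^{-1}$ and $(\Psi^0)^{-1}g$ are
bounded in terms of $\kappa$, independently of $B$. By Lemma \ref{lem-key},
\[
\Psi_g=\Psi^0(1-R),\qquad R=(\Psi^0)^{-1}(1-g)S,
\]
and $\|R\|\le1/2$ for $m\ge m_0$. Thus $\Psi_g$ has a bounded inverse, and
$\bigl|\log|\det(1-R)|\bigr|\le\dim\cH\cdot\log2$. Since $\beta$ is unipotent,
$|\det\Psi^0|$ is the product over the components of $Y'$ of
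$|h_{22}|^{\dim\cH'_+}|h_{11}|^{\dim\cH'_-}$. Hence
\[
\log|\det\Psi_g|=\tfrac12\dim\cH\cdot\log B+O(\dim\cH).
\]
Now apply Lemma \ref{lem-mv} and \eqref{dim}.
\end{proof}

A pure fold behaves differently.

\begin{prop}\label{prop-fold}
Let $Y''$ be a union of components of $Y'$. Let $g=\pm r$ on each component of
$Y''$ and $g=\pm1$ on the other components. If $m\ge m_0$ and $\cG^g$ is acyclic,
then
\[
\Theta(X',\cG^g)\le\Theta(X',\cG)-\frac{mw}{4}\,|e(Y'')|\rk\cG+C\vol(X')\rk\cG .
\]
\end{prop}
\begin{proof}
Let $P''$ be the orthogonal projection onto the part of $\cH_-$ supported on $Y''$.
Since $r$ maps $\cH_-$ to $\cH_+$, we have $P''(P_++gP_-)=0$. By \eqref{psi},
$\|P''\Psi_g\|\le2\|S\|$ and $\|\Psi_g\|\le4$. Hadamard's inequality gives
\[
|\det\Psi_g|\le4^{\dim\cH}\,\|S\|^{\rk P''}.
\]
By \eqref{dim}, $\rk P''=\frac12|e(Y'')|\rk\cG$. The claim follows from Lemmas
\ref{lem-mv} and \ref{lem-key}.
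\end{proof}

We also need a spectral gap for the reglued bundle.

\begin{prop}\label{prop-gap}
In Proposition \ref{prop-generic}, fix $m\ge m_0$ and let $E$ and $g$ be pulled
back from $X$. Give $\cG^g$ a metric pulled back from $X$. Then its Laplacians on
$X'$ are bounded below by a positive constant which is independent of $X'$.
\end{prop}
\begin{proof}
In this proof constants may depend on everything except $X'$. Since $\cG^g$ is
acyclic, it suffices to show that each closed $\cG^g$-valued form $\eta$ of
positive degree has a primitive of norm at most $C\|\eta\|$.

We begin with a remark. Fix $0<a\le w$ and let $\phi$ be a closed $\cG$-valued form
on $(-a,a)\times Y'$. Choose a slice on which $\phi$ has norm at most $C\|\phi\|$.
Apply the homotopy formula for the retraction to this slice, and then the Hodge
decomposition on $Y'$. By Lemma \ref{lem-bochner}(2) we obtain
\[
\phi=\widetilde\alpha+d\zeta,\qquad \alpha\in\cH,\qquad
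\|\alpha\|+\|\zeta\|\le C\|\phi\|.
\]
Now multiply $\zeta$ by a cut-off function of $x$ and subtract the differential of
the product from $\phi$. This makes $\phi$ equal to $\widetilde\alpha$ for
$|x|<a/2$. The correction and its primitive have norm at most $C\|\phi\|$. We call
this \emph{normalizing} $\phi$. It applies to $\cG^g$ as well, because $\cG^g$ and
$\cG$ are isomorphic over the collar.

Normalize $\eta$. As $\eta$ is exact, the harmonic form which appears is zero. So
we may assume that $\eta$ vanishes for $|x|<w/2$. Then $\eta$ is also a closed
$\cG$-valued form. By Lemma \ref{lem-bochner}(1) it has a $\cG$-valued primitive
$\xi$ with $\|\xi\|\le C\|\eta\|$. After normalizing $\xi$, we have
$\xi=\widetilde\alpha$ near $Y'$, where $\alpha\in\cH$ and
$\|\alpha\|\le C\|\eta\|$.

Put $\alpha'=\Psi_g^{-1}(1-g)\alpha$, and consider the closed form
$\phi=u_{\alpha'}-\xi_{\alpha'}$ on $N'$ from the proof of Lemma \ref{lem-key},
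with $\xi_{\alpha'}$ normalized. Then $\|\phi\|\le C\|\eta\|$. Near the two copies
of $Y'$, the form $\phi$ is the pull-back of harmonic forms $\phi^+$ and $\phi^-$.
Since $g$ preserves harmonic forms,
$\phi^+-g\phi^-=\Psi_g\alpha'=(1-g)\alpha$. This says that
$\alpha-\phi^+=g(\alpha-\phi^-)$. Therefore $\xi-\phi$ is a smooth $\cG^g$-valued
form on $X'$, and it is the required primitive.
\end{proof}

\section{Integral local systems}\label{sec-lattice}

Let $(X,Y)$ be arithmetic up to folding. The stabilizer $\Gamma_\Sigma$ of a wall
preserves both adjacent chambers and acts cocompactly on $\Sigma$. Its fixed space
in $\R^{d,1}$ is therefore the line normal to $\Sigma$. Let $v|_F=v_0$ and let $C$
be a chamber adjacent to $\Sigma$. By \eqref{folding},
$\rho^v(\gamma)=\varphi_C\gamma\varphi_C^{-1}$ for $\gamma\in\Gamma_\Sigma$. So the
fixed space of $\rho(\Gamma_\Sigma)$ in $W$ is a non-isotropic line. Let
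$s_\Sigma\in\Or(q)$ be the reflection along this line. Then
\begin{equation}\label{refl}
s_{\gamma\Sigma}=\rho(\gamma)s_\Sigma\rho(\gamma)^{-1},\qquad
s_\Sigma^v=\varphi_C\,r_\Sigma\,\varphi_C^{-1}.
\end{equation}
There are finitely many $\Gamma$-orbits of walls, so the integer $D$ of the
introduction exists.

Put $f=[F:\Q]$. By Dirichlet's unit theorem there are units $u_m\in\cO_F$ such that
$\log|v(D^mu_m)|$ is bounded in $m$ for every embedding $v\ne v_0$ of $F$. If $D=1$
we take $u_m=1$. Put $b_m=2D^mu_m$ and $B_m=|v_0(b_m)|$. By the product formula,
for large $m$ we have
\begin{equation}\label{bm}
B_m\ge2,\qquad \log B_m=mf\log D+O(1),\qquad |v(b_m)|\le C\quad(v\ne v_0).
\end{equation}

Let $L\supset K$ be a finite Galois extension of $\Q$ over which
$\bigwedge^{n+1}W$ splits into its two irreducible summands. The subspaces
$V_m^\pm$ of $(\bigwedge^{n+1}W)^{\otimes m}\otimes_KL$ are then defined. Let
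$U_m^\pm$ be their intersections with the lattice
$(\bigwedge^{n+1}\Lambda)^{\otimes m}\otimes_{\cO_K}\cO_L$, and put
$U_m=U_m^+\oplus U_m^-$. This $\cO_L$-lattice is stable under $\rho(\Gamma)$. Let
$\cU_m$ be the corresponding local system on $X$.

Let $z$ act by $\pm1$ on $U_m^\pm$. The involutions $z$ and $s_\Sigma$
anticommute, so $(z+zs_\Sigma)^2=0$. By the definition of $D$, the operator
$b_ms_\Sigma$ preserves $U_m$. Hence
\begin{equation}\label{gluing}
g_\Sigma:=1+b_m(z+zs_\Sigma)
\end{equation}
is a unipotent automorphism of $U_m$. With respect to
$V_m=V_m^+\oplus s_\Sigma V_m^+$ it is the matrix \eqref{matrix} with $b=b_m$. By
\eqref{refl}, the $g_\Sigma$ define an automorphism $g$ of $\cU_m|_Y$.

Choose $\theta_1,\dots,\theta_f\in\Gal(L/\Q)$ with distinct restrictions to $F$.
Put
\begin{equation}\label{def-M}
M_m:=\bigotimes_{j=1}^f\bigl(\cU_m^g\otimes_{\cO_L,\theta_j}\cO_L\bigr),\qquad
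M_m^0:=\bigotimes_{j=1}^f\bigl(\cU_m\otimes_{\cO_L,\theta_j}\cO_L\bigr).
\end{equation}
The tensor products are taken over $\cO_L$. We regard the results as local systems
of free $\Z$-modules. Both have rank $[L:\Q](\dim V_m)^f$.

\begin{lem}\label{lem-structure}
Let $m$ be large. For each embedding $\sigma\colon L\to\C$ there is a unitary flat
bundle $E_\sigma$ on $X$ such that
\[
M_m\otimes_{\cO_L,\sigma}\C\cong(\cV_m\otimes E_\sigma)^{h_\sigma\otimes\beta_\sigma},
\qquad
M^0_m\otimes_{\cO_L,\sigma}\C\cong(\cV_m\otimes E_\sigma)^{h^0_\sigma\otimes1}.
\]
Here $\beta_\sigma$ is unipotent, and $h_\sigma$, $\beta_\sigma$ satisfy
\eqref{hyp} with $B=B_m$ and with $\kappa$ independent of $m$. Moreover, there is
a unique $j$ such that $v=\sigma\theta_j|_K$ extends $v_0$. We have
$h_\sigma^0=\pm r$ on the components of $Y$ at which $\rho^v$ is folded, and
$h^0_\sigma=\pm1$ on the others.
\end{lem}
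\begin{proof}
The restrictions of $\sigma\theta_1,\dots,\sigma\theta_f$ to $F$ run through all
embeddings of $F$. So exactly one of them is $v_0$.

Consider first a factor of \eqref{def-M} for which the restriction is not $v_0$. By
(A1), the complexification of $\cU_m$ is unitary, for a metric in which $z$ and the
$s_\Sigma$ are unitary. By \eqref{bm} and \eqref{gluing}, $g^{\pm1}$ has bounded
norm. Let $E_\sigma$ be the tensor product of these $f-1$ unitary bundles, and let
$\beta_\sigma$ be the tensor product of their automorphisms $g$.

Now consider the remaining factor. A section of the complexification of $\cU_m$
over $N$ is a $\rho^v$-equivariant $V_m$-valued function $u$ on the disjoint union
of the closed chambers. By \eqref{folding}, the function which equals
$\varphi_C^{-1}u$ on $C$ is a section of $\cV_m$ over $N$. Let $C^\pm$ be the
chambers on the two sides of $\Sigma$, and write $\varphi_\pm=\varphi_{C^\pm}$. In
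terms of the new section, the gluing map becomes
\[
h_\sigma=(\varphi_+^{-1}\varphi_-)\,(\varphi_-^{-1}g_\Sigma\,\varphi_-).
\]
The first factor is $\pm1$ or $\pm r$. It is the gluing map $h_\sigma^0$ for
$M_m^0$. Conjugation by $\varphi_-$ carries $s_\Sigma$ to $r$ and changes $z$ at
most by a sign. So the second factor is the matrix \eqref{matrix} with $b=\pm B_m$.
Multiplication by $r$ only interchanges the rows. Hence $\det h_\sigma=\pm1$, and
all four entries of $h_\sigma$ have modulus in $[B_m-1,B_m+1]$.
\end{proof}

\section{Proof of the main theorem}\label{sec-proof}

The bundle $M_m\otimes_\Z\C$ is the direct sum of the bundles
$M_m\otimes_{\cO_L,\sigma}\C$ over all $\sigma\colon L\to\C$. Pull them back to
$X'$. By Lemma \ref{lem-structure} and Proposition \ref{prop-generic} they are
acyclic for $m\ge m_0$, so $H^*(X',M_m)$ is finite. Each summand has rank
$(\dim V_m)^f$. By Propositions \ref{prop-geom} and \ref{prop-generic}, its
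invariant $\Theta$, divided by this rank, equals
\[
\frac{\pi\,m}{\vol(S^d)}\vol(X')+\tfrac12|e(Y')|\log B_m+O(\vol(X')).
\]
Insert \eqref{bm} and sum over $\sigma$. Since $\Theta$ is additive and
$|e(Y')|\le C\vol(X')$, we obtain \eqref{main}. This proves Theorem
\ref{theo-main}.

We turn to Theorem \ref{theo-level}. Fix a large $m$, put $M=M_m$, and choose a
metric on $M\otimes\C$ over $X$. By Lemma \ref{lem-structure} and Proposition
\ref{prop-gap}, $M$ is strongly acyclic. The existence of the limit now follows as
in \cite[Theorem 4.5]{BV}. By \cite{Mu1} we may use the analytic torsion. Compare
the heat trace of $X_i$, divided by $\vol(X_i)$, with the $\Gamma$-trace of the heat
operator on $\bH^d$, divided by $\vol(X)$. For fixed $t$ the difference tends to
zero, because $X_i$ converges to $\bH^d$. For $t\le1$ it is $O(e^{-c/t})$ uniformly
in $i$, because the injectivity radii are bounded below. For $t\ge1$ it is
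$O(e^{-ct})$ uniformly in $i$, because of the spectral gap. By dominated
convergence, $\Theta(X_i,M)/\vol(X_i)$ has a limit $c_m$ which does not depend on
the sequence. By \eqref{main}, $c_m>0$ for large $m$.

Let $d=3$ and $\Gamma_i=\pi_1(X_i)$. We have $H^0(X_i,M)=0$. By Poincar\'e duality,
$H^2(X_i,M)\cong H_1(X_i,M)$, and $H^3(X_i,M)$ is the group of
$\Gamma_i$-coinvariants of $M$. The group
$H^1(X_i,M)\cong H^0(X_i,M\otimes\Q/\Z)$ is dual to the group of coinvariants of
the dual lattice. In view of \eqref{orders}, it remains to show that these two
finite groups of coinvariants have order $e^{o(\vol(X_i))}$.

The group $\Gamma_i$ is generated by elements $\gamma$ whose word length in
$\Gamma$ is $O(\diam X_i)$. The coinvariants are the quotient of the lattice by the
vectors $(\gamma-1)y$, where $y$ runs through a fixed basis. These vectors have
norm $e^{O(\diam X_i)}$, and $\rk M$ of them are linearly independent. By
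Hadamard's inequality the quotient has order $e^{O(\diam X_i)}$.

Finally we show that $\diam X_i=o(\vol(X_i))$. Fix $R\ge1$. Along a minimizing
geodesic we find at least $\diam X_i/(2R)$ disjoint open balls of radius $R$. If
the injectivity radius at the centre is at least $R$, the ball has the volume
$v(R)$ of a ball in $\bH^3$. Otherwise it contains a unit ball, of volume at least
$c>0$, on which the injectivity radius is less than $R+1$. The number of balls of
the second kind is therefore $o(\vol(X_i))$. It follows that
\[
\limsup_{i\to\infty}\frac{\diam X_i}{\vol(X_i)}\le\frac{2R}{v(R)} .
\]
Letting $R\to\infty$ completes the proof of Theorem \ref{theo-level}.

\section{Hybrid manifolds}\label{sec-hybrid}

Let $F\subset\R$ be a totally real number field, and let $v_0$ be the inclusion. An
\emph{admissible $F$-structure} on $\R^{d,1}$ is an $F$-form of this vector space
on which the Lorentz form takes values in $F$ and becomes positive definite under
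all other embeddings of $F$. The stabilizer in $G$ of an $\cO_F$-lattice in such a
structure is an arithmetic group of simplest type. We say that $X$ is \emph{glued
from arithmetic pieces} along $Y$ if, for some $F$, the stabilizer $\Gamma_C$ of
each chamber preserves an admissible $F$-structure $W_C$. We may then choose these
structures so that $W_{\gamma C}=\gamma W_C$. The manifolds of \cite{GPS},
\cite{Ra} and \cite{GL} are built in this way. We say that $X$ has \emph{integral
traces} if the traces of the elements of $\Gamma$ on $\R^{d,1}$ are algebraic
integers.

\subsection{Gluings with integral traces}
The construction of $K$ in the next proof follows the approach of \cite{EM}.

\begin{prop}\label{prop-hybrid}
Let $X$ be glued from arithmetic pieces along $Y$ and have integral traces. Then
$(X,Y)$ is arithmetic up to folding, with $K\subset\R$ and with $\rho$ the
inclusion. The group $\Gamma$ is arithmetic if and only if none of the conjugates
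$\rho^v$ in {\rm(A2)} is folded at any wall.
\end{prop}
\begin{proof}
Let $C$ and $C'$ be adjacent along $\Sigma$, and let $\ell$ be the line normal to
$\Sigma$. The group $\Gamma_\Sigma$ preserves $W_C$ and $W_{C'}$, and its fixed
space is $\ell$. So $\ell$ and $\ell^\perp$ are rational for both structures. By
Borel's density theorem, $\Gamma_\Sigma$ acts absolutely irreducibly on
$\ell^\perp$. By Schur's lemma there are $\lambda,\mu\in\R^\times$ with
\[
W_{C'}=\lambda\,(W_C\cap\ell^\perp)\oplus\mu\,(W_C\cap\ell).
\]
Comparing values of the form shows that $\lambda^2$ and $\mu^2$ lie in $F$. By
admissibility they are totally positive. Let $K$ be generated over $F$ by these
numbers $\lambda,\mu$ for the finitely many orbits of walls. Then $K$ is totally
real and Galois over $F$. The $K$-span $W$ of $W_C$ does not depend on $C$, so it
is stable under $\Gamma$. Let $q$ be the Lorentz form on $W$. Then (A1) holds.
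Since $\Gamma$ is absolutely irreducible and has integral traces, it preserves an
$\cO_K$-lattice $\Lambda\subset W$ \cite{Ba}.

The embeddings $v$ in (A2) are the elements of $\Gal(K/F)$. For such $v$, let $v_C$
be the $v$-semilinear automorphism of $W$ which fixes $W_C$ pointwise. Then
$v_{\gamma C}=\gamma v_C\gamma^{-1}$. Fix a chamber $C_0$. In coordinates given by
a basis of $W_{C_0}$ we have $\rho^v(\gamma)=v_{C_0}\gamma v_{C_0}^{-1}$. The maps
$\varphi_C:=v_{C_0}v_C^{-1}$ are $K$-linear isometries, and they satisfy the first
condition in \eqref{folding}. For adjacent chambers,
$\varphi_C^{-1}\varphi_{C'}=v_Cv_{C'}^{-1}$ acts on $\ell^\perp$ by
$v(\lambda)/\lambda=\pm1$ and on $\ell$ by $v(\mu)/\mu=\pm1$. This is the second
condition. So (A2) holds.

Suppose that no $\rho^v$ is folded. Then all $\varphi_C$ equal $\pm1$, and so
$\rho^v(\gamma)=\pm\gamma$. Hence a subgroup of finite index in $\Gamma$ commutes
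with all $v_{C_0}$. It preserves $W_{C_0}$ and $\Lambda\cap W_{C_0}$, and thus
$\Gamma$ is arithmetic.

Conversely, suppose that $\Gamma$ is arithmetic. The groups $\Gamma_C$ are Zariski
dense \cite[\S1.7]{GPS}, and two arithmetic groups with Zariski dense intersection
are commensurable \cite[\S1.6]{GPS}. So $\Gamma$ is commensurable with the
stabilizer of $\Lambda\cap W_{C_0}$. Therefore $\rho^v$ is the inclusion on a
subgroup $\Gamma'$ of finite index. By \eqref{folding}, $\varphi_C$ centralizes the
Zariski dense group $\Gamma_C\cap\Gamma'$. Hence $\varphi_C=\pm1$ for all $C$, and
$\rho^v$ is not folded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo-arith}]
Choose $\sigma\colon L\to\C$ so that $\sigma\theta_1$ is the inclusion on $K$. Then
$M_m^0\otimes_{\cO_L,\sigma}\C$ is a unitary twist of $\cV_m$. It is acyclic by
Lemma \ref{lem-bochner}. So the $L$-vector space $H^*(X,M_m^0)\otimes\Q$ vanishes.
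Thus $H^*(X,M^0_m)$ is finite, and the summands of $M^0_m\otimes\C$ are acyclic for
all $\sigma$.

If $\Gamma$ is arithmetic, then $h_\sigma^0=\pm1$ for all $\sigma$, by Proposition
\ref{prop-hybrid} and Lemma \ref{lem-structure}. The signs can be absorbed into
$E_\sigma$, and \eqref{volume} follows from Proposition \ref{prop-geom}.

If $\Gamma$ is not arithmetic, some $\rho^v$ is folded along a non-empty union
$Y''$ of components of $Y$. This embedding $v$ equals $\sigma\theta_1|_K$ for some
$\sigma$. Apply Propositions \ref{prop-geom} and \ref{prop-fold} to all summands.
We obtain
\[
\frac{\Theta(X,M_m^0)}{\rk M_m^0}\le
m\left(\frac{\pi\vol(X)}{\vol(S^d)}-\frac{w\,|e(Y'')|}{4\,[L:\Q]}\right)+O(1).
\]
Each component of $Y''$ is a closed hyperbolic $2n$-manifold. So by the
Gauss--Bonnet theorem $e(Y'')\ne0$.
\end{proof}

\subsection{Examples with integral reflections}
We now prove Corollary \ref{cor-examples}, using the construction of \cite{GPS}.
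Let $F=\Q(\sqrt2)$, let $a$ be an odd rational prime, and put
\[
K=F(\sqrt a),\qquad q=-\sqrt2\,x_0^2+x_1^2+\dots+x_d^2,\qquad \Lambda=\cO_K^{d+1}.
\]
The subspaces $W_1=F^{d+1}$ and $W_2=F^d\oplus\sqrt a\,F$ of $K^{d+1}$ are
admissible $F$-structures. Let $\Gamma_i\subset G$ consist of the elements which
preserve $W_i$ and $\Lambda$ and act trivially on $\Lambda/3\Lambda$. These are
torsion free cocompact arithmetic groups.

Let $\Sigma_0=\{x_d=0\}$ and let $r_0$ be the reflection in $\Sigma_0$. It
normalizes both groups. If $\gamma\in\Gamma_i$ and $\gamma\Sigma_0$ meets
$\Sigma_0$, then $r_0\gamma r_0\gamma^{-1}\in\Gamma_i$ has a fixed point in $\bH^d$.
So it is trivial, and $\gamma\Sigma_0=\Sigma_0$. The stabilizer of $\Sigma_0$ in
$\Gamma_i$ fixes the last basis vector, by the congruence condition. It is the same
group $\Gamma_0$ for $i=1,2$. Hence $Y_0=\Gamma_0\bs\Sigma_0$ is a closed, embedded,
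two-sided hypersurface in both manifolds $\Gamma_i\bs\bH^d$.

Cut both manifolds along $Y_0$, and glue the positive side of each to the negative
side of the other. Let $X$ be a component of the result, and let $Y\subset X$ be
the union of the copies of $Y_0$ which it contains. By construction $X$ has an
atlas whose transition maps lie in the group generated by $\Gamma_1$ and
$\Gamma_2$. This group preserves $\Lambda$. It contains $\Gamma$, and every wall is
a translate of $\Sigma_0$ under it. So $X$ has integral traces, and all reflections
in walls preserve $\Lambda$. Thus $D=1$.

In the proof of Proposition \ref{prop-hybrid} we may take $\lambda=1$ and
$\mu=\sqrt a^{\,\pm1}$ at every wall. So the non-trivial element of $\Gal(K/F)$
gives a folded conjugate, and $\Gamma$ is not arithmetic. The adjoint trace field
of $\Gamma$ is contained in $K$. It is not contained in $F$, since otherwise
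$\Gamma$ would be arithmetic by Vinberg's criterion (see \cite{Vi}, \cite{Mil}).
This field is a commensurability invariant \cite{Vi}, and the fields $K$ for
distinct primes $a$ intersect in $F$. So distinct primes give non-commensurable
manifolds. Corollary \ref{cor-examples} now follows from Theorem \ref{theo-main}.

\subsection{Doubles}
Let $\Gamma_1\subset G$ be a torsion free cocompact lattice which preserves an
$\cO_F$-lattice in an admissible $F$-structure. Cut $\Gamma_1\bs\bH^d$ along a
closed embedded totally geodesic hypersurface, and let $N_1$ be a component of the
result. Let $X$ be the double of $N_1$, and put $Y=\partial N_1$. The composition
$X\to N_1\to\Gamma_1\bs\bH^d$ induces a homomorphism
$\rho\colon\Gamma\to\Gamma_1$. It lifts to a $\rho$-equivariant map
$\bH^d\to\bH^d$ which agrees with an isometry $\varphi_C$ on each chamber. For
adjacent chambers these isometries differ by the reflection in the common wall.
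Hence $\rho$ is a folding, and $(X,Y)$ is arithmetic up to folding with $K=F$.

No condition on the traces of $\Gamma$ is needed here. In particular, Theorems
\ref{theo-main} and \ref{theo-level} apply to the closed odd-dimensional manifolds
of \cite{BT}, whose shortest geodesics are arbitrarily short.

\end{document}
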